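# Exact Spiral Phase of a Frustrated t-J Model in the Large-Spin Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

The SU(2/1) $t$-$J$ model on the square lattice is studied with an additional exchange $J'$ along one diagonal. We take $J'\le J/2$ close to $J/2$, so that the undoped system is Néel ordered, and $t/JS$ small. The ground state in the limit $S\to\infty$ is determined rigorously, with no ansatz for the spin texture. Above a critical doping it is a uniform incommensurate spiral metal. Below that doping the spiral coexists with the undoped antiferromagnet. The spin-spin correlator is calculated, and it shows long-range spiral order in both regimes.

PACS Numbers: 75.10.Jm, 75.30.Kz, 71.10.Fd

## I. Introduction

Mobile holes lower their kinetic energy by twisting an antiferromagnet. Shraiman and Siggia$^1$ proposed that the result is an incommensurate spiral, and Schwinger boson mean field theory supports this picture$^2$. Karchev and Hristov$^3$ developed a spin-wave theory of the spiral from a graded Holstein-Primakoff realization of SU(2/1). They assumed a uniform diagonal spiral, optimized its angle $Q$, and obtained a correlator proportional to $\cos \vec Q\cdot\vec r$.

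The assumption of uniformity is the difficulty. Homogeneous states tend to phase separate$^4$, and unrestricted numerical minimization at large spin gives polarons and phase separation$^5$. Stable spirals have since been found by perturbation theory with longer-range hopping$^6$, by comparing trial states in double-exchange models$^7$, and by renormalized mean field calculations$^8$. The spiral instability of the Nagaoka ferromagnet has been located exactly for a single hole$^9$. We know of no proof, in a model of the $t$-$J$ type, that a finite density of holes turns a Néel state into an incommensurate spiral lying below all other textures.

This paper gives such a proof in the large-spin limit of the model of Ref. 3, with one added coupling. The coupling is an exchange $J'$ along one diagonal, for which the undoped classical system stays Néel ordered$^{10}$ up to $J'=J/2$. Near that point a uniform twist is cheap, while a nonuniform twist remains expensive. Every competing texture is excluded, including polarons, stripes, flux states and noncoplanar states.

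In Section II we state the result and prove a lower bound on the energy of an arbitrary texture. In Section III we deduce the energy and the spin-spin correlator. Section IV describes the limits of the result.

## II. Graded large-spin theory

### A. The model

Each site of an $L\times L$ square lattice, $N=L^2$, carries two bosons $a_\sigma$ and a fermion $\psi$, with $a^\dagger a+\psi^\dagger\psi=2S$. Put
$$c_\sigma=\psi^\dagger a_\sigma,\qquad \vec S=\tfrac12a^\dagger\vec\sigma a,\qquad \hat n=a^\dagger a .$$
Eliminating $a_1$ gives the graded Holstein-Primakoff representation$^{3,5}$. The Hamiltonian, with free boundaries, is
$$H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+h.c.)+\Big(J\sum_{\langle xy\rangle}+J'\sum_{y=x+e_1+e_2}\Big)\Big(\vec S_x\cdot\vec S_y-\tfrac14\hat n_x\hat n_y\Big).\tag{1}$$
The number of holes is $N_h$, with $N_h/N\to\delta$. We keep
$$t_0=2St,\qquad K=JS^2,\qquad K'=J'S^2$$
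fixed. This is the scaling in which the twist found in Ref. 3, of order $t\delta/JS$, stays finite. The limit $L\to\infty$ is always taken first, and boundary terms are included in $o(N)$. We write $[x]=x_1+x_2$.

For unit spinors $z_x$, with $\vec s_x=z_x^\dagger\vec\sigma z_x$, define
$$H_{cl}(z)=t_0\sum_{\langle xy\rangle}\big(\langle z_x,z_y\rangle\psi^\dagger_y\psi_x+h.c.\big)+\Big(K\sum_{\langle xy\rangle}+K'\sum_{y=x+e_1+e_2}\Big)(\vec s_x\cdot\vec s_y-1).\tag{2}$$
We compare (1) and (2) by Lieb's method$^{11}$. The coherent states $|z;n\rangle$ of $n$ bosons obey
$$a_\sigma|z;n\rangle=\sqrt n\,z_\sigma|z;n-1\rangle,\qquad (n+1)\int dz\,|z;n\rangle\langle z;n|=1 .$$
Attach the factor $\bigotimes_x|z_x;2S-\psi_x^\dagger\psi_x\rangle$ to each hole configuration. This turns any fermion state into a trial state for (1), of energy $\langle H_{cl}(z)\rangle+O(N/S)$.

Conversely, let the isometry $\Xi$ send an $n$-boson vector $\phi$ to the function $\sqrt{n+1}\,\langle z;n|\phi\rangle$, leaving the fermion unchanged. Then
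$$c_\sigma=\sqrt{2S+1}\;\Xi^\dagger z_\sigma\psi^\dagger\Xi,\qquad \vec S=\Xi^\dagger(S+1-\tfrac12\psi^\dagger\psi)\vec s\;\Xi,\qquad \hat n=\Xi^\dagger(2S-\psi^\dagger\psi)\Xi .$$
Every state of (1) therefore defines a probability measure on textures $z$, and an $N_h$-fermion state for each $z$, such that
$$\langle H\rangle=\mathbb E\langle H_{cl}(z)\rangle+O(N/S),\qquad S^{-2}\langle\vec S_x\cdot\vec S_y\rangle=\mathbb E\,\vec s_x\cdot\vec s_y+O(1/S).\tag{3}$$

### B. Uniform spirals and the main result

Assume $K\ge2K'>0$. Define $b_0>0$, $\alpha$ and $\Gamma$ by
$$8(K-2K')b_0+32K'b_0^3=t_0,\qquad \alpha=\frac{8(K-2K')b_0}{t_0},\qquad \Gamma=\frac{K'b_0}{t_0}.$$
Then $0\le\alpha<1$ and $1/\Gamma=8(K-2K')/K'+32b_0^2$. So $\Gamma$ is large when $(K-2K')/K$ and $t_0/K$ are small, and $b_0^2\le1/(32\Gamma)$. In the rest of this section, energies are measured from the Néel value $-4KN$, in units of $t_0b_0$.

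Let $A$ be the hopping operator with dispersion $A(k)=-2(\cos k_1+\cos k_2)$. Let $-m(\delta)$ be its Fermi level at filling $\delta\le\frac12$, and put $I(\delta)=\int_0^\delta m$. The density of states is
$$D(m)=-\frac{d\delta}{dm}=\frac1{2\pi^2}\int_0^{\pi/2}\frac{d\phi}{\sqrt{\cos^2\phi+(m/4)^2\sin^2\phi}}.\tag{4}$$

Consider the spiral $\vec s_x=(\cos Q[x],\sin Q[x],0)$, with $\cos(Q/2)=b_0\beta$. Its hole band is $\beta A(k)$, and its energy per site is $u(\beta)-I(\delta)\beta$, where
$$u(\beta)=\tfrac12\alpha\beta^2+\tfrac14(1-\alpha)\beta^4 .$$
Call the minimum $e(\delta)$. It is attained at the root $\beta(\delta)<1$ of $u'(\beta)=I(\delta)$, and
$$e'=-m\beta,\qquad e''=\frac{I}{Du''}\Big(\frac{\beta u''}{u'}-\frac{Dm^2}{I}\Big).\tag{5}$$

The ratio $\beta u''/u'$ lies in $[1,3]$ and is nondecreasing in $\delta$. By (4), $mD(m)$ increases with $m$, so $Dm^2/I$ decreases strictly from $\infty$ to $0$ on $0<\delta<\frac12$. Thus $e''$ changes sign once, from negative to positive. The function $e-\delta e'$ starts at zero, rises, and then falls to $e(\frac12)<0$. Hence there is a unique $\delta_c\in(0,\frac12)$ with
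$$e(\delta_c)=\delta_c\,e'(\delta_c).$$
It depends continuously on $\alpha\in[0,1]$, and $e''>0$ on $[\delta_c,\frac12)$.

**Theorem.** *For every $\delta_1<\frac12$ there is $\epsilon_0>0$ with the following property. Let*
$$0\le K-2K'<\epsilon_0K,\qquad 0<t_0<\epsilon_0K,\qquad 0<\delta\le\delta_1 .$$
*Put $\delta_*=\max(\delta,\delta_c)$ and $w=\delta/\delta_*$, and define $Q\in(0,\pi)$ by $\cos(Q/2)=b_0\beta(\delta_*)$.*

*(a) The ground state energy $E$ of (1) satisfies*
$$\limsup_{L\to\infty}\big|E/N+4K-t_0b_0\,w\,e(\delta_*)\big|\le C/S .$$

*(b) For any ground states, the correlator $G(r)=(NS^2)^{-1}\sum_x\langle\vec S_x\cdot\vec S_{x+r}\rangle$ satisfies*
$$\lim_{S\to\infty}\limsup_{L\to\infty}\big|G(r)-w\cos Q[r]-(1-w)(-1)^{[r]}\big|=0 .\tag{6}$$
*For $\delta>\delta_c$ and $r\neq0$, the $\limsup$ is at most $C|r|/\sqrt S$.*

*The constants $C$ do not depend on $S$ or $r$.*

We may assume $\delta_1>\delta_c$ for all $\alpha$. Put $\beta_*=\beta(\delta_*)$, $m_*=m(\delta_*)$, $\mu=-m_*\beta_*$, and
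$$f(\beta)=-\int\frac{d^2k}{(2\pi)^2}\big(\mu-\beta A(k)\big)_+,\qquad \omega=u+f,\qquad \omega_*=\omega(\beta_*)=e(\delta_*)-\mu\delta_* .$$
The function $e(\delta')-\mu\delta'$ is minimal only at $\delta'=\delta_*$ and, if $\delta_*=\delta_c$, at $\delta'=0$. So $\omega_*\le0$, with equality only for $\delta_*=\delta_c$, and $\omega$ has no minimizers other than $\beta_*$ and possibly $0$. By (5) and compactness in $(\alpha,\delta_*)$,
$$\omega''(\beta_*)=u''(\beta_*)-D(m_*)m_*^2/\beta_*\ge c,\tag{7}$$
$$\omega(\beta)\ge\omega_*+c_\eta(1+\beta)\qquad\text{if }\beta\ge\eta,\ |\beta-\beta_*|\ge\eta .\tag{8}$$
Also $\beta_*\ge c$ and $|\mu|\ge c$, and $m_*$ stays in a compact subset of $(0,4)$. In the rest of this section, positive constants $c,C$ depend only on $\delta_1$ and on their subscripts.

### C. Response of the Fermi sea

We need a nonperturbative bound on the energy that a Fermi sea gains from a perturbation. Frank, Lewin, Lieb and Seiringer$^{12}$ proved such a bound in the continuum, with a constant that is not sharp. The stability condition (7) requires the sharp constant, which we obtain at the cost of a gradient term. Related gradient corrections are known for the ordinary Lieb-Thirring inequality$^{13}$.

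In this subsection the lattice is a torus and wave functions take values in $\mathbb C^2$. The trace on $\mathbb C^2$ is normalized by $\operatorname{tr}1=1$. Put $\xi=A+m$, and let $\Pi$ project on $\xi<0$.

**Lemma 1.** *Let $m$ range over a compact subset of $(0,4)$, and let $\epsilon>0$. Let $V$ be Hermitian, with only nearest-neighbor elements $V(x,x+e_a)=-v(x)+r_a(x)$, where $v$ is real and $r_a$ is a matrix. There are $\eta_0>0$ and $C_\epsilon$ such that, if $|v|,\|r_a\|\le\eta_0$, every $0\le\gamma\le1$ satisfies*
$$\operatorname{Tr}(\xi+V)(\gamma-\Pi)\ge-\big(\tfrac12D(m)m^2+\epsilon\big)\sum_xv^2-C_\epsilon\sum_{x,a}\big(|v(x+e_a)-v(x)|^2+\|r_a(x)\|^2\big)-o(N).$$
*The error $o(N)$ is uniform in $V$ and $\gamma$.*

*Proof.* Call $X$ admissible if $-\Pi\le X\le1-\Pi$, and take $X=\gamma-\Pi$. For a set $B$ of momenta, with projection $P_B$, put
$$\mathcal K_B=\sum_{k\in B}\xi(k)\operatorname{tr}X(k,k).$$
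Every term is nonnegative. Let $\mathcal K$ be the full sum. From $\gamma^2\le\gamma$ we get $X^2\le(1-\Pi)X(1-\Pi)-\Pi X\Pi$, so
$$\operatorname{Tr}|\xi|X^2\le\mathcal K .\tag{9}$$

Fix small $\lambda,\kappa>0$. Divide the zone into cells: the two regions $\pm\xi\ge\kappa^2$, and patches that cut the ring $|\xi|<\kappa^2$ along normals to the Fermi curve. Each patch contains an arc of length between $\kappa/2$ and $\kappa$. We treat each patch as a family of one-dimensional chiral fermions, as in bosonization$^{14}$.

*Step 1: a potential acting on one patch.* Choose a point $k^B$ of the Fermi curve in the patch $B$. By symmetry we may suppose $\partial_1\xi\ge|\partial_2\xi|$ there. Let $Y$ be the range of $k_2$ on $B$, and write the curve as $k_1=k_F(k_2)$. On the strip $k_2\in Y$ define $p=k_1-k_F(k_2)\in[-\pi,\pi)$. On $B$ we have $|p|\le\kappa$ and $\xi/p\ge w_B$, with $w_B=(1-O(\kappa))\,\partial_1\xi(k^B)$. Put
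$$D_B=\frac{|Y|}{4\pi(\pi-\kappa)w_B},\qquad\text{so that}\qquad \sum_BD_B=(1+O(\kappa))D(m).$$
We claim that, for admissible $X'$ supported in $B$, a bounded Hermitian matrix function $\phi(x)$, and any $\nu>0$,
$$|\operatorname{Tr}\phi X'|\le\nu\operatorname{Tr}\xi X'+\frac{D_B}{2\nu}\sum_x\operatorname{tr}\phi^2+O(L).\tag{10}$$

Work on the strip, with $H_1=w_Bp$ and the compression $\phi_Y$ of $\phi$. For $s\in(2\pi/L)\mathbb Z$ with $|s|<\pi-\kappa$, put $E=w_Bs$. The operator
$$1(H_1<E)+e^{isx_1}X'e^{-isx_1}$$
lies between $0$ and $1$. Use it as a trial density matrix for $H_1+\phi_Y-E$. The boost $e^{isx_1}$ commutes with $\phi$ and shifts $H_1$ by $E$, so
$$\operatorname{Tr}(H_1+\phi)X'\ge-Z(E),$$
$$Z(E)=\operatorname{Tr}(E-H_1-\phi_Y)_+-\operatorname{Tr}(E-H_1)_++\operatorname{Tr}\phi_Y1(H_1<E).$$
For any other $|E|<w_B(\pi-\kappa)$, use the nearest allowed $s$. This costs $O(L)$.

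Here $Z$ is Koplienko's function$^{15}$. It is nonnegative by the variational principle, and direct integration gives
$$\int_{-\infty}^{\infty} Z\,dE=\tfrac12\operatorname{Tr}\phi_Y^2\le\frac{|Y|}{4\pi}\sum_x\operatorname{tr}\phi^2+O(L).$$
Average over $|E|<w_B(\pi-\kappa)$, and use $\operatorname{Tr}H_1X'\le\operatorname{Tr}\xi X'$. Replacing $\phi$ by $\pm\phi/\nu$ gives (10).

*Step 2: hopping within one patch.* Let $F$ be a function of momentum with $|F|\le1$ on $B$, and put $F_\pm=(1\pm F)/2$. Then
$$\phi F+F^\dagger\phi=2(F_+^\dagger\phi F_+-F_-^\dagger\phi F_-).$$
The operators $F_\pm P_BXP_BF_\pm^\dagger$ are admissible and have kinetic energy at most $\mathcal K_B$. So (10), after rescaling, gives for any $F$
$$|\operatorname{Tr}(\phi F+F^\dagger\phi)P_BXP_B|\le\nu\mathcal K_B+\frac{8D_B}{\nu}\sup_B|F|^2\sum_x\operatorname{tr}\phi^2+O(L).$$

Split each $r_a$ into Hermitian and anti-Hermitian parts. On $B$, the operator $V$ is then $A(k^B)v=-mv$ plus five terms $\phi F+F^\dagger\phi$. One has $\phi=v$ and $|F|\le C\kappa$. The other four have $\|\phi\|\le\|r_a\|$ and $|F|=1$. Take $\nu=1-2\lambda$ for $-mv$ and $\nu=\lambda/5$ for the rest. This gives
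$$|\operatorname{Tr}VP_BXP_B|\le(1-\lambda)\mathcal K_B+D_B\Big[\Big(\frac{m^2}{2-4\lambda}+\frac{C\kappa^2}\lambda\Big)\sum v^2+\frac C\lambda\sum\|r_a\|^2\Big]+O(L).\tag{11}$$

*Step 3: the two outer cells.* Here $P_BXP_B$ has a definite sign. So for small $\eta_0$,
$$|\operatorname{Tr}VP_BXP_B|\le\|V\|\kappa^{-2}\mathcal K_B\le(1-\lambda)\mathcal K_B .$$

*Step 4: transitions between cells.* Use the Cauchy-Schwarz inequality with weight $|\xi(k)|+|\xi(k')|+2\tau$, together with (9). The remaining part of $\operatorname{Tr}VX$ is at most
$$\lambda\mathcal K+\tau N+\frac C\lambda\sum_q\Big(|\hat v(q)|^2+\sum_{a,\pm}\|\hat r_a(\pm q)\|^2\Big)\big(\Phi(q)+o(1)\big).$$
The Fourier transform is unitary, and
$$\Phi(q)=\int\frac{d^2k}{|\xi(k)|+|\xi(k+q)|},$$
integrated over those $k$ for which $k$ and $k+q$ lie in different cells. At fixed $\tau$ the Riemann sums converge uniformly in $q$. We let $\tau\to0$ after $L\to\infty$.

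Let $\Sigma_s$ be the part of the integration region where $|\xi(k)|,|\xi(k+q)|\le s$. Each of its points is within $|q|$ of a cell boundary, and near the Fermi curve these boundaries are transversal to it. Hence $|\Sigma_s|\le C_\kappa|q|s$.

We also have $|\Sigma_s|\le Cs^{3/2}/|q|$. To see this, parametrize the Fermi curve as $k(\theta)$, by arc length, with unit tangent $\hat t$. The curve is strictly convex, because
$$\hat t\cdot\xi''\hat t=\frac{m(1-\cos k_1\cos k_2)}{\sin^2k_1+\sin^2k_2}>0 .$$
The functions $\chi_q(\theta)=\xi(k(\theta)+q)/|q|$ form a compact family in $C^3$, once their directional limits at $q=0$ are included. None has a triple zero:

- At $q=0$, a zero requires the direction to be $\pm\hat t$. Then $\chi'=\pm\hat t\cdot\xi''\hat t\ne0$.
- For $q\ne0$, a double zero requires $k(\theta)+q=-k(\theta)$, by strict convexity. Then $|q|\chi''=2\,\hat t\cdot\xi''\hat t\ne0$.

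Thus $|\chi|+|\chi'|+|\chi''|\ge c$, and the set $|\chi_q|\le Cs/|q|$ has length at most $C(s/|q|)^{1/2}$. Multiplying by the width $Cs$ of the shell $|\xi|\le s$ proves the bound.

A weighted geometric mean of the two bounds gives $|\Sigma_s|\le C_\kappa|q|^{1/3}s^{7/6}$. Since $\Sigma_s$ is constant for $s\ge8$,
$$\Phi(q)\le\int_0^\infty|\Sigma_s|\,s^{-2}ds\le C_\kappa|q|^{1/3}.$$
Consequently $C\Phi(q)/\lambda\le\epsilon/2+C_{\epsilon,\lambda,\kappa}\sum_a|1-e^{iq_a}|^2$.

Now add Steps 2–4. The kinetic terms total exactly $\mathcal K$. Choosing first $\lambda$, then $\kappa$, then $\eta_0$ proves the lemma. ∎

### D. Exchange energy and local frames

Put $\vec n_x=(-1)^{[x]}\vec s_x$. For a bond $e=(x,y)$ with $y=x+e_a$, define
$$\beta_e=\frac{|\vec n_x-\vec n_y|}{2b_0},\qquad \vec j_e=\frac{\vec n_x\times\vec n_y}{2b_0}.$$
Then $|\langle z_x,z_y\rangle|=b_0\beta_e$ and $|\vec j_e|=\beta_e\sqrt{1-b_0^2\beta_e^2}$.

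Label each plaquette by its lower left corner $x$. It contains two paths $(e,e')$ from $x$ to $x+e_1+e_2$. For each path put $\bar\beta^2=(\beta_e^2+\beta_{e'}^2)/2$. Up to boundary terms, the exchange energy is exactly $\sum_x\sigma_x$, where
$$\sigma_x=\tfrac12\sum_{\rm paths}u(\bar\beta)+\Gamma g_x,\qquad g_x=\sum_{\rm paths}|\vec j_e-\vec j_{e'}|^2 .\tag{12}$$
Decompositions of this kind are familiar for frustrated classical spins$^{16}$. To check this one, let $\vec p,\vec p\,'$ be the increments of $\vec n$ along a path. The path's share of the energy, in the original units, is
$$\tfrac K4(p^2+p'^2)-\tfrac{K'}4|\vec p+\vec p\,'|^2=\tfrac{K-2K'}4(p^2+p'^2)+\tfrac{K'}4|\vec p-\vec p\,'|^2 .$$
Resolving $\vec p-\vec p\,'$ along and across the middle spin gives
$$|\vec p-\vec p\,'|^2=\tfrac14(p^2+p'^2)^2+4b_0^2|\vec j_e-\vec j_{e'}|^2,$$
and (12) follows. In particular, the undoped classical ground state is the Néel state.

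Suppose all four bonds of a plaquette have $b_0\beta_e\le\frac12$. Then any two of them satisfy
$$|\vec j_e-\vec j_{e'}|\le4\sqrt{g_x},\qquad |\beta_e-\beta_{e'}|\le8\sqrt{g_x}.\tag{13}$$
Indeed, put $\vec w=\vec n_x+\vec n_{x+e_1+e_2}$. The middle spin $\vec n_y$ of either path obeys $\vec n_y\cdot\vec w\ge1$ and $|\vec n_y\times\vec w|=2b_0|\vec j_e-\vec j_{e'}|$. It therefore lies within $2\sqrt2\,b_0|\vec j_e-\vec j_{e'}|$ of $\vec w/|\vec w|$. So the two middle spins differ by at most $4b_0\sqrt{g_x}$, and the two bonds leaving $x$ have values of $\vec j$ within $2\sqrt{g_x}$. This gives the first bound. The second follows from $d|\vec j|/d\beta\ge\frac12$.

The phases of $\langle z_x,z_y\rangle$ cannot in general be made small, because a spiral can contain $\mathbb Z_2$ vortices. We avoid this obstruction by taking two copies of the fermions.

**Lemma 2.** *Let $P$ be a set of sites whose plaquettes have all $\beta_e$ in $[\beta_{\min},1/2b_0]$. Let $\beta_0$ lie in the same interval, and put $\cos(Q_0/2)=b_0\beta_0$. One can choose the phases of the $z_x$, and matrices $W_x\in SU(2)$, with the following properties.*

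*The rotation $W_x$ maps $(\cos Q_0[x],\sin Q_0[x],0)$ to $\vec s_x$. On each bond $e=(x,y)$ inside $P$,*
$$\langle z_x,z_y\rangle W_x^\dagger W_y=b_0\beta_eG_e,$$
*where $G_e$ is unitary and*
$$\|G_e-1\|,\ \ \min_\pm\|W_x\pm W_y\|\ \le\ C\,\frac{\sqrt{g_x}+\sqrt{g_y}}{\beta_{\min}}+2b_0|\beta_e-\beta_0| .$$

*Proof.* Let $\vec\nu_e=-\vec j_e/|\vec j_e|$, and let $\vec\nu_x$ be its value on the bond $(x,x+e_1)$. Choose $U_x\in SU(2)$ rotating the first and third axes to $\vec s_x$ and $\vec\nu_x$. Take $z_x=U_xz_0$, where $\sigma_1z_0=z_0$.

A rotation about $\vec\nu_e$ through the angle $\Theta_e$, with $\cos(\Theta_e/2)=b_0\beta_e$, takes $\vec s_x$ to $\vec s_y$. Hence
$$U_x^\dagger U_y=\pm e^{-i\vartheta\sigma_1/2}e^{-i\Theta_e\sigma_3/2}e^{i\vartheta'\sigma_1/2},\qquad \langle z_x,z_y\rangle=\pm e^{i(\vartheta'-\vartheta)/2}\,b_0\beta_e ,$$
with the same sign in both formulas. Here $|\vartheta|$ and $|\vartheta'|$ are the angles from $\vec\nu_e$ to $\vec\nu_x$ and $\vec\nu_y$. The plaquettes $x$ and $y$ share a bond, so (13) bounds both angles by $C(\sqrt{g_x}+\sqrt{g_y})/\beta_{\min}$.

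Put $R=e^{-iQ_0\sigma_3/2}$ and $W_x=U_xR^{-[x]}$. Then
$$\|W_x^\dagger W_y\mp1\|=\|U_x^\dagger U_y\mp R\|\le\tfrac12\big(|\vartheta|+|\vartheta'|+|\Theta_e-Q_0|\big),$$
and $|\Theta_e-Q_0|\le4b_0|\beta_e-\beta_0|$. The signs cancel in the product $\langle z_x,z_y\rangle W_x^\dagger W_y$. ∎

### E. The lower bound

The hopping in (2) has the same spectrum as the nearest-neighbor matrix $h_{xy}=-\langle z_x,z_y\rangle/b_0$. Define
$$\mathcal F(z)=\sum_x\sigma_x-\operatorname{Tr}(\mu-h)_+ .$$
Any state of (2) with $N_h$ fermions has energy at least $\mathcal F+\mu N_h-o(N)$.

**Proposition.** *Let $\Gamma$ exceed a constant depending only on $\delta_1$. For every texture, the lattice splits into sets $\Omega$, $\Omega_0$ and $\Omega_{\rm bad}$ such that*
$$\mathcal F-N\omega_*\ge c|\Omega_{\rm bad}|+c\sum_{x\in\Omega}\big(v(x)^2+g_x\big)+\sum_{x\in\Omega_0}\big(\sigma_x+|\omega_*|\big)-o(N),\tag{14}$$
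*where $v(x)=\beta_{(x,x+e_1)}-\beta_*$. No bond joins $\Omega$ to $\Omega_0$. On the plaquettes of $\Omega$, $\beta_e$ is close to $\beta_*$, and on those of $\Omega_0$ it is close to $0$.*

*Proof.* We choose constants in the following order: $\epsilon$ small, $\eta$ small, $\ell$ large, $M$ large, $\zeta$ small, and finally $\Gamma$ large. The last choice also makes $b_0$ small, and we require $M\le1/2b_0$.

Divide the lattice into boxes of $\ell\times\ell$ sites. The $O(L)$ leftover sites go into $\Omega_{\rm bad}$. The bonds of a box are those of its $\ell^2$ plaquettes.

Call a box *rough* if one of its bonds has $\beta_e>M$, or if $\sum g_x>\zeta$ on it. In any other box $B$, (13) shows that all $\beta_e$ lie within $16\ell\sqrt\zeta\le\eta/2$ of one value $\beta_B$. Call such a box

- *spiral* if $|\beta_B-\beta_*|<\eta$;
- *Néel* if $\beta_B<\eta$;
- *intermediate* otherwise.

Let $\Omega$ be the union of the spiral boxes and $\Omega_0$ the union of the Néel boxes. Rough and intermediate boxes are *bad*. Adjacent boxes share bonds, so a spiral box is never adjacent to a Néel box.

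Remove all hopping terms that leave a bad box. A density matrix has $|\gamma_{xy}|\le\frac12$ for $x\ne y$, so removing the bond $e=(x,x+e_a)$ costs at most $\beta_e$. Charge this cost to the box of $x$ if that box is bad. Otherwise $\beta_e\le2$, and we charge it to the bad box at the other end. The regions can now be estimated separately.

*Néel region.* Here $\|h\|\le8\eta<|\mu|$, so $h-\mu\ge0$. The energy is at least
$$\sum_{\Omega_0}\sigma_x=|\Omega_0|\,\omega_*+\sum_{\Omega_0}(\sigma_x+|\omega_*|).$$

*Spiral region.* Replace $h$ by two copies, with the normalized trace of subsection C, and apply Lemma 2 with $\beta_0=\beta_*$. On $\Omega$ the hopping becomes $\beta_*A+V$, where $V(x,y)=\beta_*-\beta_eG_e$ on bonds inside $\Omega$. Set $V=0$ on other bonds and $v=0$ outside $\Omega$, and regard the lattice as a torus.

Then $V$ has the form required in Lemma 1. On bonds inside $\Omega$,
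$$\|r_a(x)\|+|v(y)-v(x)|\le C\big(\sqrt{g_x}+\sqrt{g_y}+b_0|v(x)|\big).$$
On the set $\partial\Omega$ of bonds leaving $\Omega$, the left side is at most $C\eta$.

Extend a density matrix $\gamma$ on $\Omega$ by the compression of $\Pi$ to the complement. This adds $(N-|\Omega|)f(\beta_*)+O(|\partial\Omega|)+o(N)$ to its energy. Lemma 1, applied to $V/\beta_*$ with $m=m_*$, gives
$$\operatorname{Tr}(h-\mu)\gamma\ge|\Omega|f(\beta_*)+\operatorname{Tr}V\Pi-\Big(\frac{Dm_*^2}{2\beta_*}+C\epsilon+C_\epsilon b_0^2\Big)\sum_\Omega v^2-C_\epsilon\sum_\Omega g_x-C_\epsilon|\partial\Omega|-o(N).$$

The nearest-neighbor element of $\Pi$ is $I(\delta_*)/4+o(1)$. Also $\operatorname{Re}\operatorname{tr}G_e\le1$ and $\beta_e+\beta_{e'}\le2\bar\beta$. Hence
$$\operatorname{Tr}V\Pi\ge-\tfrac12I(\delta_*)\sum_{x\in\Omega}\sum_{\rm paths}(\bar\beta-\beta_*)-C|\partial\Omega|-o(N).$$
Add (12) and expand $u$ about $\beta_*$. The linear terms cancel, since $u'(\beta_*)=I(\delta_*)$. By (13), $(\bar\beta-\beta_*)^2\ge(1-\epsilon)v^2-C_\epsilon g_x$. The energy of $\Omega$ is therefore at least
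$$|\Omega|\omega_*+\Big(\tfrac12\omega''(\beta_*)-C\epsilon-C_\epsilon b_0^2\Big)\sum_\Omega v^2+(\Gamma-C_\epsilon)\sum_\Omega g_x-C_\epsilon|\partial\Omega|-o(N).$$
By (7), both coefficients are at least $c$. We charge $C_\epsilon|\partial\Omega|$ to the adjacent bad boxes, at most $4C_\epsilon\ell$ to each.

*Intermediate boxes.* Apply Lemma 2 with $\beta_0=\beta_B$. As $\zeta\to0$, the doubled hopping approaches the compression of $\beta_BA$ to the box, uniformly for $\beta_B\le M$. By Jensen's inequality, the fermion energy of this compression is at least $\ell^2f(\beta_B)$. For small $\zeta$, the energy of the box including all charges is thus at least
$$\ell^2\big(\omega(\beta_B)-c_\eta/4\big)-C_\epsilon\ell(1+\beta_B).$$
By (8), this is at least $\ell^2(\omega_*+c_\eta/2)$ once $\ell$ is large.

*Rough boxes.* Since $\mu<0$, the fermion energy and the charges together are at least $-\sqrt2\sum\bar\beta-C_\epsilon\ell$, the sum running over all paths in the box. The function $u$ grows at least quadratically, uniformly in $\alpha$. So the energy of the box is at least
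$$\tfrac12\sum\sigma_x-C\ell^2-C_\epsilon\ell .$$
In a rough box $\sum\sigma_x\ge\min\{\frac12u(M/\sqrt2),\,\Gamma\zeta\}$. For large $M$ and $\Gamma$ the energy therefore exceeds $\ell^2\ge\ell^2(\omega_*+1)$.

Adding the four estimates proves (14). ∎

## III. The spin-spin correlator

We now prove the theorem. Choose $\epsilon_0$ so that the Proposition applies. Constants may now depend on the couplings and on $\delta$, and terms that vanish as $L\to\infty$ are omitted.

As a trial state, put the spiral with angle $Q$ and filling $\delta_*$ in a strip occupying the fraction $w$ of the lattice. Put the undoped Néel state in the rest. In the units of Section II, its energy per site is
$$w\,e(\delta_*)+O(1/S)=\omega_*+\mu\delta+O(1/S).$$
Equations (3) and (14) give the matching lower bound. This proves (a).

The same comparison shows that $\mathbb E(\mathcal F-N\omega_*)\le CN/S$ in any ground state. By (14),
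$$\mathbb E\Big[|\Omega_{\rm bad}|+\sum_\Omega(v^2+g_x)+\sum_{\Omega_0}(\sigma_x+|\omega_*|)\Big]\le\frac{CN}S.\tag{15}$$

Join $x$ to $x+r$ by a translate of a fixed shortest lattice path. The expected fraction of these paths that meet $\Omega_{\rm bad}$ is at most $C|r|/S$. Every other path lies entirely in $\Omega$ or entirely in $\Omega_0$.

In $\Omega$, Lemma 2 and (13) give
$$\big|\vec s_x\cdot\vec s_{x+r}-\cos Q[r]\big|\le C\sum_{y\in\rm path}\big(\sqrt{g_y}+|v(y)|\big).$$
In $\Omega_0$ we have $u(\bar\beta)\ge\bar\beta^4/4$, so
$$\big|\vec s_x\cdot\vec s_{x+r}-(-1)^{[r]}\big|\le C\sum_{y\in\rm path}\sigma_y^{1/4}.$$
Average over $x$ and use (3), (15) and Hölder's inequality. With $\bar w=\mathbb E|\Omega|/N$, this gives
$$G(r)=\bar w\cos Q[r]+(1-\bar w)(-1)^{[r]}+O(|r|S^{-1/4}).\tag{16}$$

If $\delta>\delta_c$, then $\omega_*<0$, and (15) gives $\mathbb E|\Omega_0|\le CN/S$. Only the paths in $\Omega$ matter, and
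$$G(r)=\cos Q[r]+O(|r|/\sqrt S).$$

If $\delta\le\delta_c$, we determine $\bar w$ by Griffiths' argument$^{17}$. Each $\sigma_x$ is bounded, so (15) implies
$$N^{-1}\,\mathbb E\sum_x\sigma_x-\bar w\,u(\beta_*)\to0\qquad(S\to\infty).$$
Multiply $K$ and $K'$ by $1+\lambda$. For small $|\lambda|$ the hypotheses still hold. In the old units, the Proposition at the new critical doping bounds the energy per site from below by $\delta\mu_c(\lambda)$, where
$$\mu_c(\lambda)=\min_{\beta,\delta'}\frac{(1+\lambda)u(\beta)-I(\delta')\beta}{\delta'} .$$
At $\lambda=0$ the minimizer $(\beta_*,\delta_c)$ is unique, so $\mu_c'(0)=u(\beta_*)/\delta_c$.

Apply this bound to the measure of the original ground state, whose energy per site at $\lambda=0$ tends to $\delta\mu_c(0)$. Every limit point of $\bar w$ as $S\to\infty$ then satisfies
$$\lambda\,\bar w\,u(\beta_*)\ge\delta\big(\mu_c(\lambda)-\mu_c(0)\big).$$
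Letting $\lambda\to0$ from both sides gives $\bar w\to\delta/\delta_c$. Together with (16), this proves (b). ∎

The limiting correlator does not decay. It has Bragg peaks of weight $w/2$ at $\pm(Q,Q)$, and a peak of weight $1-w$ at $(\pi,\pi)$. In the variables of (1), $b=\cos(Q/2)$ is the positive root of
$$4S\big[(J-2J')\,b+4J'b^3\big]=t\,I(\delta_*).\tag{17}$$
When the first term dominates,
$$\pi-Q\simeq\frac{t\,I(\delta_*)}{2S(J-2J')},$$
which is linear in $t$, as in Ref. 3. At $J'=J/2$ one has instead $\pi-Q\simeq\big(tI(\delta_*)/JS\big)^{1/3}$.

For $\delta\ge\delta_c$ the angle is continuous and strictly monotone in $\delta$. So $Q/\pi$ is irrational at all but countably many dopings. For $\delta<\delta_c$ the angle is locked at $Q(\delta_c)$, and the weight of the spiral peaks grows linearly with $\delta$. The critical doping solves $\delta\,m(\delta)/I(\delta)=\frac34$ at $\alpha=0$, and the same equation with $\frac12$ on the right as $\alpha\to1$.

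## IV. Concluding remarks

We have shown that doping produces a long-range incommensurate spiral in the large-spin limit of (1), throughout an open region of couplings whose parent state is Néel ordered. For $\delta_c\le\delta\le\delta_1$ the uniform diagonal spiral, which is assumed in Ref. 3, is the exact ground state. For $0<\delta<\delta_c$ it occupies exactly the fraction $\delta/\delta_c$ of the sample. Inequality (14) also bounds the density of defects in any state by its excess energy.

The coupling $J'$ cannot simply be dropped. For $J'=0$ and $t_0\le4K$, the best diagonal spiral gains $t_0^2I^2/16K$ per site, and $I^2<2\delta$ by the Cauchy-Schwarz inequality. Now keep every column Néel ordered, and tilt the columns so that $\delta N$ disjoint horizontal bonds have overlap $t_0/4K$ while all other overlaps vanish. One hole on each of these bonds gains $\delta t_0^2/8K$ per site, which is more. This is the mechanism of the known dimer and small-polaron states$^{18}$. In our regime it is suppressed by the term $\Gamma g_x$ in (12).

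The constant $\epsilon_0$ has not been computed. At finite $S$ and $\delta>\delta_c$, the theorem gives spiral correlations up to distances of order $\sqrt S$. It does not prove order at infinite distance for finite $S$, and it makes no claim about $S=\frac12$.
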